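\documentclass[a4paper,pra,twocolumn,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\renewcommand{\Pr}{\mathrm{P}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ICe}{\mathcal{IC}_{\mathrm{ent}}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Information causality and shared entanglement imply macroscopic locality\\ in every bipartite Bell scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Information causality is known to reproduce the quantum set of two-party correlators for two binary measurements per party. With more measurements, the inequalities obtained from it are in general weaker than macroscopic locality, and protocols built only from a fixed number of copies of a nonsignaling box cannot close the gap. We show that the gap disappears when the parties may use ordinary entanglement alongside the box. An explicit random access code turns every violation of macroscopic locality, for any numbers of settings and outcomes, into a violation of the original statement of information causality, with independent inputs and a noiseless classical message. Hence, in any theory that includes quantum systems, information causality singles out exactly the quantum correlators and gives the Tsirelson bound of every correlation Bell inequality. For binary outcomes, polynomially many copies give these bounds to any fixed relative accuracy. As an application, we lower the bound of Jain, Gachechiladze, and Miklin on the $I_{nn22}$ inequalities with uniform marginals from about $n/2$ to $1/(2n-2)$ for $n\geq5$, which is optimal up to $O(n^{-3})$.
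\end{abstract}

\maketitle

\section{Introduction}
Quantum correlations violate Bell inequalities~\cite{bell}, but by less than the nonsignaling condition would permit~\cite{tsirelson,pr}. Two prominent attempts to explain this limit are information causality (IC)~\cite{ic} and macroscopic locality (ML)~\cite{ml}. The consequences of ML are fully understood, since it selects the first level of the Navascu\'es-Pironio-Ac\'in (NPA) hierarchy~\cite{npa}. Those of IC are not, and two questions about them motivate this work. The first is whether IC gives the quantum bound of every correlation Bell inequality, that is, of every XOR game. The second, more general one is whether IC implies ML.

The paper that introduced IC derived from it Tsirelson's bound and the Uffink inequality~\cite{ic,uffink}. This was later extended to certain scenarios with more outcomes~\cite{gbpm}. Building on the noisy-channel formulation of Ref.~\cite{mp}, Jain, Gachechiladze, and Miklin~\cite{jgm} found a systematic way to extract quadratic inequalities from IC, by sending the channel capacity to zero. They also observed that their inequalities are weaker than ML already for three binary measurements per party, and asked whether the missing constraints follow from IC. Further inequalities were obtained from an extended statement of the principle~\cite{jmg}. Using a statement with correlated inputs, Gachechiladze and Miklin then showed that IC implies ML for two binary measurements per party~\cite{gm} (see also Ref.~\cite{pb}).

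For larger scenarios, recent results point in both directions. IC excludes some boxes that are macroscopically local~\cite{css}, almost quantum~\cite{db}, or in any prescribed level of the NPA hierarchy~\cite{cp}. On the other hand, some post-quantum boxes obey IC for any number of copies~\cite{pw}. Closest to our questions, Bagci and Oikonomou~\cite{bo} proved that, for every fixed number of copies, there are boxes that pass all IC tests and yet exceed the quantum bound of an XOR game by an arbitrarily large factor. They left the case of unlimited copies open.

In this paper, we answer both questions affirmatively for theories that include quantum systems. The tests in Refs.~\cite{jgm,gm,bo} process copies of the box classically. However, IC restricts everything that the parties can do, and a post-quantum box, if one were found, could be used in a laboratory that also holds entangled particles. We construct a protocol in which a maximally entangled state turns any box outside ML into a violation of IC. It applies to all bipartite Bell scenarios and needs only the original statement of the principle, with independent and uniform inputs.

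The availability of entanglement and local quantum operations is our one additional assumption. It costs nothing when IC serves as a tool for bounding the quantum set, because a quantum box together with an entangled state is still a quantum resource. When IC serves as a physical principle, our result says that no stronger correlator can be added to quantum theory. We do not settle the question of Ref.~\cite{bo}, in which copies of the box are the only resource. IC has been combined with quantum structure before, to constrain the composition of locally quantum systems~\cite{patra}. Here the box under test is not assumed to have any Hilbert-space description.

Finally, we bound the number of copies that the protocol needs, and we apply the resulting constraints to the $I_{nn22}$ inequalities~\cite{cg}.

\section{Preliminaries}
We write $[k]\coloneqq\{0,\dots,k-1\}$ and take logarithms to base $2$. A nonsignaling (NS) box is a conditional distribution $\Pr(A,B\vert\alpha,\beta)$, with finitely many settings $\alpha,\beta$ and outcomes $A,B$, whose marginals $\Pr(A\vert\alpha)$ and $\Pr(B\vert\beta)$ do not depend on the distant setting.

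In the IC scenario, Alice holds independent and uniformly distributed dits $a_0,\dots,a_{n-1}\in[d]$ and sends a classical message to Bob. Bob is given $b\in[n]$ and outputs a guess $g$ of $a_b$. The principle demands that~\cite{ic,jgm}
\begin{equation}\label{eq:ic}
\sum_{i=0}^{n-1}I(a_i;g\vert b=i)\leq\mathcal{C},
\end{equation}
where $\mathcal C$ is the capacity of the channel. We only use noiseless channels, for which $\mathcal C$ is the logarithm of the number of possible messages.

We say that a box belongs to $\ICe$ if Eq.~\eqref{eq:ic} holds for all protocols in which the parties share finitely many copies of it and a finite-dimensional entangled state. The copies are accessed only through their classical settings and outcomes, and they are independent of each other and of the state. As for any wiring of independent resources, the probability of a record of outcomes is then a product. It has one factor $\Pr(A,B\vert\alpha,\beta)$ for each copy, and one factor given by the Born rule for the quantum operations performed. Since quantum theory obeys IC~\cite{ic}, the set $\Q$ of quantum boxes is contained in $\ICe$.

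We use two known characterizations. First, a box belongs to the set $\ML$ of macroscopically local boxes if and only if there are real vectors $\vec u_{A\vert\alpha}$, $\vec v_{B\vert\beta}$ and a unit vector $\vec z$ such that~\cite{ml,npa}
\begin{equation}\label{eq:ml}
\begin{gathered}
\vec u_{A\vert\alpha}\cdot\vec v_{B\vert\beta}=\Pr(A,B\vert\alpha,\beta),\\
\textstyle\sum_A\vec u_{A\vert\alpha}=\sum_B\vec v_{B\vert\beta}=\vec z,
\end{gathered}
\end{equation}
and vectors of different outcomes of the same setting are orthogonal. Second, consider the $mn22$ scenario, in which Alice has $m$ and Bob has $n$ binary measurements, and define the biases $e_{j,i}\coloneqq2\Pr(A=B\vert\alpha=j,\beta=i)-1$. By Tsirelson's theorem~\cite{tsirelson}, these are the biases of a quantum box if and only if $e_{j,i}=\vec u_j\cdot\vec v_i$ for some real unit vectors. The quantum box can be chosen to have uniform marginals.

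\section{Results}
We first explain the method for a box in the $mn22$ scenario. Fix a probability vector $(p_j)_{j\in[m]}$ and a real $m\times n$ matrix $W$. Suppose for now that $W$ has orthonormal columns and no zero entry, and let
\begin{equation}\label{eq:s}
s_i\coloneqq\sum_{j=0}^{m-1}\sqrt{p_j}\,W_{j,i}\,e_{j,i}.
\end{equation}
Our aim is a code that uses $\log d+O(1)$ bits of communication and lets Bob recover the whole dit $a_i$ with probability at least $s_i^2$, up to an arbitrarily small loss.

\emph{Resources.} The parties share $N=dR$ copies of the box, labeled by sites $t\in[N]$. The sites form $d$ blocks of size $R$, and $k(t)\coloneqq\lfloor t/R\rfloor$ is the block of site $t$. Consider the Hilbert space with orthonormal basis $\ket{t;v}$, where one site $t$ is \emph{vacant} and every other site $l$ carries a label $v_l\in[n]$. The parties share the maximally entangled state
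\begin{equation}
\ket\Phi=\frac{1}{\sqrt{Nn^{N-1}}}\sum_{t,v}\ket{t;v}\ket{t;v}.
\end{equation}

\emph{Encoding.} Let $\omega\coloneqq\exp(2\pi\mathrm i/d)$. Alice applies the map
\begin{equation}\label{eq:isometry}
\begin{gathered}
\ket{t;v}\mapsto\ket t\otimes\sum_{\vec j\in[m]^N}c(t,v,\vec j)\ket{\vec j},\\
c(t,v,\vec j)\coloneqq\sqrt{p_{j_t}}\prod_{l\neq t}W_{j_l,v_l}\,\omega^{-a_{v_l}k(l)},
\end{gathered}
\end{equation}
which is an isometry because the columns of $W$ are orthonormal. She measures $\vec j$, uses $j_t$ as the setting of box $t$, and records the signs $F_t\coloneqq(-1)^{A_t}$. She then applies $\sum_tF_t\ket t\bra t$ to her remaining register, measures it in the Fourier basis of $\mathbb C^N$, and sends the outcome $x\in[N]$.

As in remote state preparation~\cite{rsp}, $x$ enters Bob's state only through the phases $\exp(-2\pi\mathrm ixt/N)$, which he removes. After summing the probabilities of the $N$ values of $x$, his unnormalized state is
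\begin{equation}\label{eq:psi}
\ket\psi=\frac{1}{\sqrt{Nn^{N-1}}}\sum_{t,v}F_t\,c(t,v,\vec j)\ket{t;v}.
\end{equation}

\emph{Decoding.} Given $b=i$, Bob uses the setting $i$ on every box and records $H_t\coloneqq(-1)^{B_t}$. Next he fills the vacancy with the label $i$. That is, he applies the isometry $\ket{t;v}\mapsto\ket u\ket t$, where $u\in[n]^N$ has $u_t=i$ and $u_l=v_l$ for $l\neq t$. Then he measures $u$. To find the remaining state, we multiply and divide $c(t,v,\vec j)$ by the factor $W_{j_t,i}\,\omega^{-a_ik(t)}$ that is absent from the product in Eq.~\eqref{eq:isometry}. This gives
\begin{equation}\label{eq:key}
\left(\prod_{l=0}^{N-1}\frac{W_{j_l,u_l}\,\omega^{-a_{u_l}k(l)}}{\sqrt n}\right)\frac1{\sqrt N}\sum_{t=0}^{N-1}\xi_t\,\omega^{a_ik(t)}\ket t,
\end{equation}
where we set
\begin{equation}\label{eq:xi}
\xi_t\coloneqq\sqrt n\,\delta_{u_t,i}\frac{\sqrt{p_{j_t}}F_t}{W_{j_t,i}},\qquad\zeta_t\coloneqq\sqrt n\,\delta_{u_t,i}H_t.
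\end{equation}
Equation~\eqref{eq:key} is the central step. All of Alice's data has moved into a global phase, except for the dit that Bob asked for. The obstacle to reading $a_i$ is that Bob does not know the amplitudes $\xi_t$. He uses the numbers $\zeta_t$, supplied by his boxes, as a substitute.

For each block $k$, let $\ket{\eta_k}$ be the normalization of $\sum_{t:k(t)=k}\zeta_t\ket t$, or zero if this vector vanishes. Let $\ket{\phi_g}\coloneqq d^{-1/2}\sum_k\omega^{gk}\ket{\eta_k}$ for $g\in[d]$. Since $\sum_g\ket{\phi_g}\bra{\phi_g}=\sum_k\ket{\eta_k}\bra{\eta_k}\leq\id$, these vectors define a measurement with one additional, inconclusive outcome. Bob outputs $g$, or a uniformly random dit if the result is inconclusive.

\emph{Guessing probability.} Apart from the prefactor in brackets, the overlap of $\ket{\phi_g}$ with the vector in Eq.~\eqref{eq:key} is $\frac1d\sum_k\omega^{(a_i-g)k}Y_k$, where
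\begin{equation}\label{eq:Y}
Y_k\coloneqq\frac{\frac1R\sum_{t:k(t)=k}\xi_t\zeta_t}{\sqrt{\frac1R\sum_{t:k(t)=k}\zeta_t^2}},
\end{equation}
and $Y_k\coloneqq0$ if the denominator vanishes. The squared modulus of the prefactor, multiplied by the probabilities of the box outcomes, equals $\prod_l\mu_i(j_l,u_l,A_l,B_l)$ with
\begin{equation}\label{eq:mu}
\mu_i(j,u,A,B)\coloneqq\frac{W_{j,u}^2}{n}\,\Pr(A,B\vert\alpha=j,\beta=i).
\end{equation}
This is a normalized distribution. The sum over all records can therefore be written as an expectation $\E$ in which the sites are independent and distributed according to $\mu_i$. The outcome $\ket{\phi_g}$ has probability
\begin{equation}\label{eq:outcome}
\E\,\Big\vert\frac1d\sum_{k=0}^{d-1}\omega^{(a_i-g)k}Y_k\Big\vert^2,
\end{equation}
and Jensen's inequality gives
\begin{equation}\label{eq:guess}
P_i\coloneqq\Pr(g=a_i\vert b=i)\geq\sigma_i(R)^2,
\end{equation}
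where $\sigma_i(R)\coloneqq\E Y_0$ does not depend on $d$. By Eqs.~\eqref{eq:xi} and~\eqref{eq:mu}, $\E\,\xi_t\zeta_t=s_i$ and $\E\,\zeta_t^2=1$. By the Cauchy-Schwarz inequality, $\vert Y_0\vert$ is at most the largest possible value of $\vert\xi_t\vert$, which does not depend on $R$. The law of large numbers and bounded convergence thus give $\sigma_i(R)\to s_i$ as $R\to\infty$.

\emph{Applying the principle.} Fano's inequality~\cite{ct} implies $I(a_i;g\vert b=i)\geq P_i\log d-1$. Since $\mathcal C=\log(dR)$, Eq.~\eqref{eq:ic} requires
\begin{equation}
\sum_{i=0}^{n-1}\sigma_i(R)^2\leq1+\frac{n+\log R}{\log d}.
\end{equation}
Taking first $d\to\infty$ and then $R\to\infty$, we obtain $\sum_is_i^2\leq1$. In Ref.~\cite{jgm}, quadratic constraints arise from the curvature of the entropy at zero capacity. Here the capacity is large, the information is linear in $P_i$, and the squares come from the Born rule.

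The method extends to arbitrary outcomes. Define an \emph{observable} of Alice as a setting $\alpha_j$ together with a real function $f_j$ of the outcome, normalized by $\sum_Af_j(A)^2\Pr(A\vert\alpha_j)=1$. Observables $(\beta_i,h_i)$ of Bob are defined in the same way, and several observables may share a setting. The biases generalize to
\begin{equation}\label{eq:e}
e_{j,i}\coloneqq\sum_{A,B}f_j(A)h_i(B)\Pr(A,B\vert\alpha_j,\beta_i).
\end{equation}

\begin{result}\label{res:main}
In any bipartite Bell scenario, every box in $\ICe$ satisfies
\begin{equation}\label{eq:main}
\sum_{i=0}^{n-1}\left(\sum_{j=0}^{m-1}\sqrt{p_j}\,W_{j,i}\,e_{j,i}\right)^2\leq1
\end{equation}
for any $m$ observables of Alice and $n$ observables of Bob, any probability vector $p$, and any real $m\times n$ matrix $W$ with $W^\T W\leq\id$.
\end{result}

The proof is completed in Appendix~\ref{app:main}. There we also show that it suffices to assume Eq.~\eqref{eq:ic} for input bits, as in Ref.~\cite{ic}.

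Both main inequalities of Ref.~\cite{jgm} are members of this family. The $nn22$ inequality corresponds to $p_0=2^{1-n}$ and $p_j=2^{j-n}$ for $j\geq1$, with $W_{j,i}$ equal to $\sqrt{p_j}$, $-\sqrt{p_j}$, or $0$ when $i+j$ is smaller than, equal to, or larger than $n$. The strengthened Uffink inequality corresponds to $p=(\frac{1+\epsilon}2,\frac{1-\epsilon}2)$ and the columns $(\sqrt{p_0},\sqrt{p_1})$ and $(\sqrt{p_1},-\sqrt{p_0})$.

Other members go further. Consider the $3322$ box with uniform marginals and $e_{j,i}=q$ for $i+j\leq2$, $e_{j,i}=-q$ otherwise. The inequalities of Ref.~\cite{jgm} give $q\leq\frac23$, whereas ML gives $q\leq\frac35$. For uniform $p$ and an orthogonal matrix $W$ with entries $\pm\frac13,\pm\frac23$, Eq.~\eqref{eq:main} reads
\begin{multline}
(2e_{0,0}+e_{1,0}+2e_{2,0})^2+(e_{0,1}+2e_{1,1}-2e_{2,1})^2\\
+(2e_{0,2}-2e_{1,2}-e_{2,2})^2\leq27,
\end{multline}
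which gives exactly $q\leq\frac35$.

Constraints of higher degree, asked for in Ref.~\cite{jgm}, also follow. For $m=n$, take $p$ uniform and let $W$ be the orthogonal polar factor of the matrix $e$. The singular values of $e$ then sum to $\sqrt n\sum_is_i\leq n$, so $\vert\det e\vert\leq1$. The next result identifies everything that the family implies.

\begin{result}\label{res:ml}
An NS-box satisfies all inequalities in Eq.~\eqref{eq:main} if and only if it is macroscopically local. Hence, in every bipartite Bell scenario,
\begin{equation}\label{eq:incl}
\Q\subseteq\ICe\subseteq\ML.
\end{equation}
In every $mn22$ scenario, $\ICe$ and $\Q$ give rise to the same set of biases, and a box with uniform marginals belongs to $\ICe$ if and only if it is quantum.
\end{result}

The proof, in Appendix~\ref{app:ml}, uses semidefinite programming duality in the way that is standard for Tsirelson bounds~\cite{wehner}. As constraints on quantum correlators, inequalities of this type are not new. They amount to the trace-norm description of the factorization norm $\gamma_2$~\cite{lss}, and Al-Safi and Short~\cite{as} derived the instance for the inner product game from the quantum formalism, as a non-entropic counterpart of IC. What is new is that the entropic statement in Eq.~\eqref{eq:ic} enforces them on an arbitrary NS-box. The second inclusion in Eq.~\eqref{eq:incl} is strict in some scenarios~\cite{css}, so in the presence of entanglement IC is a strictly stronger principle than ML.

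The limits taken above can be replaced by explicit estimates (see Appendix~\ref{app:finite}).

\begin{result}\label{res:finite}
Consider a box in the $mn22$ scenario. Let $0<\epsilon\leq1$, $R=\lceil n/\epsilon\rceil$, and $d=\lceil3n(3nR)^{1/\epsilon}\rceil$. If Eq.~\eqref{eq:ic} holds for all entanglement-assisted protocols with $dR$ copies of the box, then $e_{j,i}/(1+\epsilon)$ are the biases of a quantum box.
\end{result}

Thus a box that exceeds the quantum bias of some XOR game by a fixed factor violates IC with a number of copies that is polynomial in $n$ and independent of $m$. This applies in particular to the boxes of Ref.~\cite{bo}.

Finally, we turn to the $I_{nn22}$ inequalities~\cite{cg}. For uniform marginals, Ref.~\cite{jgm} derived from IC the bound $\frac{n-3}2+\sqrt{\frac13+\frac{8}{3\cdot4^n}}$, which stays within a constant of the nonsignaling value $\frac{n-1}2$. Result~\ref{res:ml} leads to a bound that tends to the local value $0$ instead (see Appendix~\ref{app:inn22}).

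\begin{result}\label{res:inn22}
Let $n=3$ or $n\geq5$. The largest value $I^*_n$ of $I_{nn22}$ over boxes in $\ICe$ with uniform marginals satisfies
\begin{equation}
\frac1{2(n-1)}-\frac{n-3}{2(n-1)^4}\leq I^*_n\leq\frac1{2(n-1)}.
\end{equation}
\end{result}

\section{Discussions and outlook}
We have shown that a box outside ML cannot coexist with both quantum entanglement and IC. As a tool for bounding the quantum set, IC is therefore at least as strong as the first level of the NPA hierarchy in every bipartite scenario, and it is exact for correlators. No search over protocols is needed, since the parameters of the code are read off from the dual of a semidefinite program.

It remains open how much of the quantum assistance can be removed. Alice keeps a register coherent while she queries her boxes, so our protocol is more than a classical wiring of the box with quantum boxes. We do not know whether such wirings suffice, or whether copies of the box alone do~\cite{bo}. It would also be interesting to locate $\ICe$ between $\Q$ and $\ML$ for biased marginals. A natural first step is to decide whether the post-quantum boxes of Ref.~\cite{pw} still obey IC when they are combined with entanglement.

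\clearpage
\onecolumngrid
\section*{Appendix}
\appendix

This Appendix contains the remaining proofs. Section~\ref{app:main} extends the protocol to arbitrary matrices $W$ and arbitrary outcomes, and reduces input dits to bits. Section~\ref{app:ml} proves that the resulting inequalities are equivalent to ML. Section~\ref{app:finite} counts the copies of the box, and Section~\ref{app:inn22} treats the $I_{nn22}$ inequalities.

\section{Details on the derivation of Result~\ref{res:main} for arbitrary Bell scenarios}\label{app:main}
We must show that a box in $\ICe$ satisfies $\sum_is_i^2\leq1$, with $s_i$ defined by Eqs.~\eqref{eq:s} and~\eqref{eq:e}, whenever $W^\T W\leq\id$.

\begin{proof}
We first reduce to the matrices used in the main text. Append to $W$ the $n$ rows of $(\id-W^\T W)^{1/2}$, and assign to each new row the weight $p_j=0$ and the observable $(\alpha_0,f_0)$. This leaves every $s_i$ unchanged and makes the columns orthonormal. We again call the number of rows $m$, so that now $m\geq2$.

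Each entry of $UW$ is a real-analytic function of $U\in\mathrm{SO}(m)$. It is not identically zero, because $\mathrm{SO}(m)$ acts transitively on the unit sphere. Since the group is connected, the zero set of each entry is nowhere dense. Hence $W$ is a limit of matrices with orthonormal columns and no zero entry. As $\sum_is_i^2$ is continuous in $W$, it suffices to treat such matrices.

We run the protocol of the main text with the following changes. Alice uses the setting $\alpha_{j_t}$ on box $t$ and sets $F_t\coloneqq f_{j_t}(A_t)$. Bob uses the setting $\beta_i$ and sets $H_t\coloneqq h_i(B_t)$. The operator $\sum_tF_t\ket t\bra t$ need no longer be unitary. In its place, Alice performs a two-outcome instrument whose successful outcome has the Kraus operator
\begin{equation}
\frac1{f_{\max}}\sum_tF_t\ket t\bra t,\qquad f_{\max}\coloneqq\max_{j,A}\vert f_j(A)\vert.
\end{equation}
Upon success, and after the phase correction, Bob's unnormalized state is $\ket\psi/f_{\max}$, with $\ket\psi$ as in Eq.~\eqref{eq:psi}. The probability of success is
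\begin{equation}
\frac1{f_{\max}^2}\frac1{Nn^{N-1}}\sum_{t,v}\left(\sum_{j}p_j\sum_Af_j(A)^2\Pr(A\vert\alpha_j)\right)\prod_{l\neq t}\left(\sum_jW_{j,v_l}^2\right)=\frac1{f_{\max}^2},
\end{equation}
for every value of Alice's data. Conditioning on success therefore cancels the factor $1/f_{\max}$, and the conditional probabilities are computed from $\ket\psi$ itself.

The derivation of Eqs.~\eqref{eq:key}--\eqref{eq:guess} did not use that $F_t$ and $H_t$ are signs. These equations thus hold conditioned on success, with $\mu_i(j,u,A,B)=\frac1nW_{j,u}^2\Pr(A,B\vert\alpha_j,\beta_i)$. The two relevant moments are
\begin{equation}
\E\,\xi_t\zeta_t=\sum_j\frac{W_{j,i}^2}n\cdot\frac{n\sqrt{p_j}}{W_{j,i}}\,e_{j,i}=s_i,\qquad
\E\,\zeta_t^2=\sum_jW_{j,i}^2\sum_Bh_i(B)^2\Pr(B\vert\beta_i)=1,
\end{equation}
where the second identity uses the nonsignaling condition. As before, $\sigma_i(R)\to s_i$ for $R\to\infty$.

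To make success likely, we repeat the attempt, as is common in remote state preparation~\cite{rsp}. The parties share $L$ independent sets of resources, and Alice encodes the same data in each. She sends the index of the first successful set together with its outcome $x$, or a special symbol if all attempts fail. Bob decodes the indicated set, or guesses uniformly at random in case of failure. There are $LdR+1$ messages, and
\begin{equation}
P_i\geq\left(1-(1-f_{\max}^{-2})^L\right)\sigma_i(R)^2.
\end{equation}
For uniformly distributed $a_i$, Fano's inequality gives
\begin{equation}\label{eq:fano}
I(a_i;g\vert b=i)\geq\log d-(1-P_i)\log(d-1)-H_{\mathrm{bin}}(P_i)\geq P_i\log d-H_{\mathrm{bin}}(P_i),
\end{equation}
where $H_{\mathrm{bin}}\leq1$ is the binary entropy. Equation~\eqref{eq:ic} then implies
\begin{equation}
\left(1-(1-f_{\max}^{-2})^L\right)\sum_{i=0}^{n-1}\sigma_i(R)^2\leq\frac{n+\log(LdR+1)}{\log d}.
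\end{equation}
The left-hand side does not depend on $d$, and the right-hand side tends to $1$ as $d\to\infty$. Letting afterwards $L\to\infty$ and $R\to\infty$ gives $\sum_is_i^2\leq1$.
\end{proof}

\subsection*{Input bits suffice}
Suppose that the above protocol violates Eq.~\eqref{eq:ic}. By Eq.~\eqref{eq:outcome}, and because Bob guesses uniformly in all other cases, the distribution of $g-a_i$ modulo $d$ for $b=i$ does not depend on Alice's data. Independent repetitions of the protocol therefore realize, for each $i$, a memoryless additive-noise channel from $a_i$ to $g$. Its capacity is $I_i\coloneqq I(a_i;g\vert b=i)$.

Fix $\delta>0$ and consider $\ell$ repetitions. By Shannon's coding theorem~\cite{ct}, Alice can encode a separate string of $\lfloor\ell(1-\delta)I_i\rfloor$ uniform bits into the $\ell$ values of each $a_i$, so that Bob decodes the string of his choice with an error probability that vanishes as $\ell\to\infty$. When asked for one bit, he decodes the string that contains it. The sum in Eq.~\eqref{eq:ic}, taken over all bits, is then $\ell(1-\delta)\sum_iI_i-o(\ell)$, while the message has $\lceil\ell\,\mathcal C\rceil$ bits. Since $\sum_iI_i>\mathcal C$, the statement for bits is violated for small $\delta$ and large $\ell$.

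\section{Equivalence of the obtained inequalities and the macroscopic locality principle}\label{app:ml}
We derive both parts of Result~\ref{res:ml} from one statement about matrices.

\begin{lemma}
Let $M$ be a real matrix whose rows and whose columns are each partitioned into groups. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a matrix $\Gamma=\begin{pmatrix}\Gamma_A&M\\M^\T&\Gamma_B\end{pmatrix}\geq0$ in which the diagonal block of every group is the identity.
\item[(b)] Equation~\eqref{eq:main} holds with $e_{j,i}=\vec x_j^\T M\vec y_i$ for all admissible $p$ and $W$ and all unit vectors $\vec x_j$, $\vec y_i$, each supported on a single group.
\end{enumerate}
In (b), it suffices to consider families $\{\vec x_j\}$ and $\{\vec y_i\}$ that are orthonormal bases.
\end{lemma}

\begin{proof}
Assume (a). The vectors $\vec u_j\coloneqq\Gamma^{1/2}(\vec x_j\oplus0)$ and $\vec v_i\coloneqq\Gamma^{1/2}(0\oplus\vec y_i)$ have unit length and satisfy $\vec u_j\cdot\vec v_i=e_{j,i}$. Since $W$ is a contraction,
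\begin{equation}
\sum_i\Big(\sum_j\sqrt{p_j}\,W_{j,i}\,\vec u_j\cdot\vec v_i\Big)^2\leq\sum_i\Big\Vert\sum_jW_{j,i}\sqrt{p_j}\,\vec u_j\Big\Vert^2\leq\sum_j\Vert\sqrt{p_j}\,\vec u_j\Vert^2=1.
\end{equation}

Conversely, assume (b) for orthonormal bases. The set $\mathcal K$ of matrices with property (a) is convex and compact. It is therefore enough to show that $\tr(G^\T M)\leq\max_{M'\in\mathcal K}\tr(G^\T M')$ for every real matrix $G$. The maximum is a semidefinite program in $\Gamma$ with the strictly feasible point $\Gamma=\id$. By strong duality, it equals the infimum of $\frac12(\tr\Lambda_A+\tr\Lambda_B)$ over symmetric matrices $\Lambda_A,\Lambda_B$ that are block diagonal with respect to the groups and satisfy
\begin{equation}
\begin{pmatrix}\Lambda_A&-G\\-G^\T&\Lambda_B\end{pmatrix}\geq0.
\end{equation}
This condition implies $\Lambda_A,\Lambda_B\geq0$ and $G=\Lambda_A^{1/2}Z\Lambda_B^{1/2}$ for a contraction $Z$~\cite{bhatia}. We may assume $G\neq0$, so that $\tr\Lambda_A>0$.

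Write $\Lambda_A=\sum_j\lambda_j\vec x_j\vec x_j^\T$ and $\Lambda_B=\sum_i\kappa_i\vec y_i\vec y_i^\T$, with orthonormal eigenbases whose vectors are each supported on one group. Set $p_j\coloneqq\lambda_j/\tr\Lambda_A$ and $W_{j,i}\coloneqq\vec x_j^\T Z\vec y_i$, so that $W^\T W\leq\id$. The Cauchy-Schwarz inequality and (b) give
\begin{equation}
\tr(G^\T M)=\sqrt{\tr\Lambda_A}\sum_i\sqrt{\kappa_i}\sum_j\sqrt{p_j}\,W_{j,i}\,e_{j,i}\leq\sqrt{\tr\Lambda_A\tr\Lambda_B}\leq\frac{\tr\Lambda_A+\tr\Lambda_B}2.
\end{equation}
Taking the infimum proves (a).
\end{proof}

\begin{proof}[Proof of Result~\ref{res:ml}]
Discard the outcomes of probability zero, which correspond to zero vectors in Eq.~\eqref{eq:ml}. Define
\begin{equation}
M_{(\alpha,A),(\beta,B)}\coloneqq\frac{\Pr(A,B\vert\alpha,\beta)}{\sqrt{\Pr(A\vert\alpha)\Pr(B\vert\beta)}},
\end{equation}
and group the rows and columns by setting. Unit vectors supported on the group $\alpha$ are exactly the vectors with entries $f(A)\sqrt{\Pr(A\vert\alpha)}$ for an observable $(\alpha,f)$, and likewise for Bob. Under this correspondence, $\vec x_j^\T M\vec y_i$ is the quantity in Eq.~\eqref{eq:e}. Thus (b) says that the box satisfies all inequalities of Result~\ref{res:main}.

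Condition (a) says that the entries of $M$ are inner products $\hat{\vec u}_{A\vert\alpha}\cdot\hat{\vec v}_{B\vert\beta}$ of vectors that are orthonormal within each setting. Given such vectors, put $\vec u_{A\vert\alpha}\coloneqq\sqrt{\Pr(A\vert\alpha)}\,\hat{\vec u}_{A\vert\alpha}$ and $\vec v_{B\vert\beta}\coloneqq\sqrt{\Pr(B\vert\beta)}\,\hat{\vec v}_{B\vert\beta}$. For all $\alpha$ and $\beta$, the sums $\sum_A\vec u_{A\vert\alpha}$ and $\sum_B\vec v_{B\vert\beta}$ are unit vectors with inner product $1$. They all coincide, so Eq.~\eqref{eq:ml} holds. Conversely, the vectors in Eq.~\eqref{eq:ml} obey $\Vert\vec u_{A\vert\alpha}\Vert^2=\vec u_{A\vert\alpha}\cdot\vec z=\Pr(A\vert\alpha)$, and similarly for Bob, so normalizing them gives (a). Hence (a) is equivalent to ML. Together with Result~\ref{res:main}, this proves Eq.~\eqref{eq:incl}.

In the $mn22$ scenario, apply the Lemma to the matrix of biases, with every row and every column forming its own group. For a box in $\ICe$, condition (b) holds by Result~\ref{res:main} with the observables $\pm(-1)^A$ and $\pm(-1)^B$. Condition (a) is then the hypothesis of Tsirelson's theorem, so the biases are those of a quantum box with uniform marginals. A binary box with uniform marginals is determined by its biases. The converse statements follow from $\Q\subseteq\ICe$.
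\end{proof}

\section{Details on the number of copies in Result~\ref{res:finite}}\label{app:finite}
\begin{proof}
We use the protocol of the main text, which needs $dR$ copies and has $\mathcal C=\log(dR)$. Under $\mu_i$, each label $u_t$ is uniform on $[n]$. The number $K$ of sites in block $0$ with $u_t=i$ is therefore binomial with parameters $R$ and $1/n$, and $X\coloneqq nK/R$ satisfies $\E X=1$ and $\E X^2=1+(n-1)/R$.

Since $H_t=\pm1$, the denominator of $Y_0$ is $\sqrt X$. Since $\E(\xi_t\zeta_t\vert u_t=i)=ns_i$, the expectation of its numerator, given the labels, is $s_iX$. Hence $\sigma_i(R)=s_i\,\E\sqrt X$. H\"older's inequality gives $1=\E X\leq(\E\sqrt X)^{2/3}(\E X^2)^{1/3}$, and so
\begin{equation}\label{eq:Pi}
P_i\geq\frac{s_i^2}{1+(n-1)/R}\geq\frac{s_i^2}{1+\epsilon}.
\end{equation}

Let $S\coloneqq\sum_iP_i$. We claim that $S\leq1+\epsilon$, and we may assume $S\geq1$. From $H_{\mathrm{bin}}(P)\leq P\log(3/P)$ and concavity, we get $\sum_iH_{\mathrm{bin}}(P_i)\leq S\log(3n/S)\leq S\log(3n)$. Equations~\eqref{eq:ic} and~\eqref{eq:fano} then imply
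\begin{equation}
S\leq\frac{\log(dR)}{\log\frac d{3n}}=1+\frac{\log(3nR)}{\log\frac d{3n}}\leq1+\epsilon.
\end{equation}
With Eq.~\eqref{eq:Pi}, this gives $\sum_is_i^2\leq(1+\epsilon)^2$. The bound does not depend on $m$, $p$, or $W$, so the reduction in Appendix~\ref{app:main} extends it to all contractions $W$ with $n$ columns. The matrix $e/(1+\epsilon)$ thus satisfies condition (b) of the Lemma for orthonormal bases and groups of size one. Tsirelson's theorem completes the proof.
\end{proof}

\section{Analytical bound on the $I_{nn22}$ Bell inequalities from Result~\ref{res:ml}}\label{app:inn22}
For uniform marginals, the Bell expression is~\cite{cg,jgm}
\begin{equation}
I_{nn22}=\frac{-n^2+n-2}8+\frac14\Big(\sum_{i+j\leq n-1}e_{j,i}-\sum_{i+j=n}e_{j,i}\Big),
\end{equation}
with $i,j\in[n]$ and local bound $0$.

\begin{proof}[Proof of Result~\ref{res:inn22}]
By Result~\ref{res:ml}, the admissible biases are exactly $e_{j,i}=1-\frac12\Vert\vec u_j-\vec v_i\Vert^2$ with unit vectors $\vec u_j,\vec v_i$. The constant terms cancel, leaving
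\begin{equation}
-8I_{nn22}=\sum_{i+j\leq n-1}\Vert\vec u_j-\vec v_i\Vert^2-\sum_{i+j=n}\Vert\vec u_j-\vec v_i\Vert^2.
\end{equation}
Put $\bar{\vec u}\coloneqq(\vec u_0+\vec u_1)/2$ and $\vec u'\coloneqq\vec u_0-\vec u_1$, define $\bar{\vec v}$ and $\vec v'$ in the same way, and let $\Delta\coloneqq\bar{\vec v}-\bar{\vec u}$. We separate the terms with an index equal to $n-1$ and apply the parallelogram identity to the remaining terms with an index in $\{0,1\}$. This gives
\begin{equation}\label{eq:split}
-8I_{nn22}=\left(\frac{n-1}2\Vert\vec v'\Vert^2-2\vec u_{n-1}\cdot\vec v'\right)+\left(\frac{n-1}2\Vert\vec u'\Vert^2-2\vec v_{n-1}\cdot\vec u'\right)+D,
\end{equation}
where
\begin{equation}
D\coloneqq4\Vert\Delta\Vert^2+\sum_{i=2}^{n-2}\Big(2\Vert\vec u_{n-i}-\bar{\vec v}\Vert^2+2\Vert\vec v_i-\bar{\vec u}\Vert^2-\Vert\vec u_{n-i}-\vec v_i\Vert^2\Big)+\sum_{2\leq i<l\leq n-2}\Vert\vec u_{n-l}-\vec v_i\Vert^2.
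\end{equation}
Each bracket in Eq.~\eqref{eq:split} is at least $-2/(n-1)$, so the upper bound follows once we show $D\geq0$. For $n=3$, this is clear.

For $n\geq5$, let $k\coloneqq n-3\geq2$. For indices in $\{2,\dots,n-2\}$, define
\begin{equation}
\vec r_i\coloneqq\vec u_{n-i}-\vec v_i,\qquad\vec t_i\coloneqq\vec u_{n-i}+\vec v_i-\bar{\vec u}-\bar{\vec v},\qquad\vec w_{i,l}\coloneqq\vec u_{n-l}-\vec v_i=\frac{\vec r_i+\vec r_l+\vec t_l-\vec t_i}2,
\end{equation}
and let $\vec r\coloneqq\sum_i\vec r_i$ and $V\coloneqq\sum_i\Vert\vec t_i\Vert^2+\sum_{i<l}\Vert\vec w_{i,l}\Vert^2$. By the parallelogram identity, the $i$-th term of the first sum in $D$ equals $\Vert\vec t_i\Vert^2+\Vert\vec r_i-\Delta\Vert^2-\Vert\vec r_i\Vert^2$. Therefore,
\begin{equation}\label{eq:D}
D=(k+4)\Vert\Delta\Vert^2-2\Delta\cdot\vec r+V\geq V-\frac{\Vert\vec r\Vert^2}{k+4}.
\end{equation}
Summing $\vec w_{i,l}$ over $i<l$ gives $(k-1)\vec r=2\sum_{i<l}\vec w_{i,l}-\sum_i(2i-n)\vec t_i$. There are $k(k-1)/2$ pairs $i<l$, and $\sum_i(2i-n)^2=k(k^2-1)/3$. The Cauchy-Schwarz inequality thus yields
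\begin{equation}
\Vert\vec r\Vert^2\leq\frac{2k(k-1)+k(k^2-1)/3}{(k-1)^2}\,V=\frac{k(k+7)}{3(k-1)}\,V\leq(k+4)V,
\end{equation}
where the last step holds because $(k-2)(k+3)\geq0$. With Eq.~\eqref{eq:D}, we conclude that $D\geq0$.

For the lower bound, take orthonormal vectors $\vec z_0,\vec z_1,\vec z_2$ and the acute angle $\theta$ with $\sin\theta=1/(n-1)$. For $j\in\{0,1\}$, set
\begin{equation}
\vec u_j=\cos\theta\,\vec z_0+(-1)^j\sin\theta\,\vec z_1,\qquad\vec v_j=\cos\theta\,\vec z_0+(-1)^j\sin\theta\,\vec z_2.
\end{equation}
Let $\vec u_{n-1}=\vec z_2$ and $\vec v_{n-1}=\vec z_1$, and let all other vectors equal $\vec z_0$. Both brackets in Eq.~\eqref{eq:split} then equal $-2/(n-1)$, and $D=4(n-3)(1-\cos\theta)^2\leq4(n-3)/(n-1)^4$, which gives the stated value.
\end{proof}

\twocolumngrid
\end{document}
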